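# Normalising Linear Temporal Logic without the Exponential Blow-Up

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every formula of linear temporal logic (LTL) is equivalent to one in the class Δ₂, where least and greatest fixed-point operators alternate at most once. The best known normalisation procedures have exponential output, because they list the possible long-run behaviours of the subformulas. We show that this cost is avoidable. As in scalable defeasible reasoning, we do not derive negative conclusions, but read them off a closure that has been fixed beforehand. A formula of length $n$ is transformed, in polynomial time, into an equivalent Δ₂ formula with $O(n^8)$ distinct subformulas. Written out without sharing, the result has length $n^{O(\log n)}$.

## 1 Introduction

LTL is the standard language for specifying reactive systems. Its formulas can nest eventualities inside invariants, and invariants inside eventualities, to any depth. This nesting complicates their translation into deterministic automata, which remains an active subject (Esparza et al. 2020; Lidell and Piterman 2026).

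Deep nesting is never necessary. Building on Lichtenstein et al. (1985), Chang et al. (1992) showed that every formula has an equivalent in the class now called Δ₂. Their procedure has a non-elementary blow-up. Sickert and Esparza (2020) reduced the blow-up to $2^{O(n)}$ and derived a simple translation into deterministic Rabin automata. Esparza et al. (2024) also give a rewrite system with a bound of the same form.

This leaves the question of whether normalisation must be exponential. We know of no published subexponential procedure, even when the output may share subformulas, and of no superpolynomial lower bound.

Maher et al. (2020) met a comparable obstacle in defeasible logic, where the inference rules needed too many negative conclusions. They computed a monotone closure first and treated absence from that closure as failure. The number of reasoning layers is then fixed, and each layer derives only positive conclusions.

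In this work we treat failure in LTL in a similar way. Our closure is a set of persistence facts, each saying that something holds from some point on. The failure of such a fact is a recurrence, which is what a normal form may not nest. A formula cannot store the closure, but it can be supplied with the closure's weighted size, and this is enough to recognise absence. We obtain the following results.

- A formula of length $n$ has an equivalent Δ₂ formula with $O(n^8)$ distinct subformulas, computable in polynomial time.
- Without sharing, that formula has length $n^{O(\log n)}$.
- If the *input* may share subformulas, an exponential blow-up is unavoidable.

Thus the blow-up in terms of input length is not exponential, under either measure of the output. We do not obtain polynomial length without sharing.

Several tools are borrowed. The two transformations of Section 3 are variants of those of Esparza et al. (2020) and Sickert and Esparza (2020). Replacing negation by a known count is the census technique (Hemachandra 1989; Kadin 1989), which also underlies slice functions (Berkowitz 1982). Weights for trees of queries go back to Gottlob (1995), and our recursion splits formulas as Spira (1971) and Brent (1974) do. Our contribution is to arrange the long-run behaviour of an LTL formula into queries of polynomial total weight, and to do the counting inside safety formulas.

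Section 2 recalls LTL. Section 3 describes normalisation by enumeration and explains its cost. Section 4 defines the new normal form, and Section 5 states its properties. Section 6 concludes. The proofs are in the appendices.

## 2 Linear Temporal Logic

Formulas are in negation normal form. They are built from tt, ff and literals using ∧, ∨, X (next) and four binary operators. Each binary temporal operator has a *hold* argument $h$ and an *exit* argument $g$:

| Formula | Kind | Meaning |
|---|---|---|
| $h \,\mathsf U\, g$ | strong | $g$ holds now or later, and $h$ holds until then |
| $h \,\mathsf W\, g$ | weak | $h \,\mathsf U\, g$, or $h$ holds forever |
| $g \,\mathsf M\, h$ | strong | $h \,\mathsf U\, (h\wedge g)$ |
| $g \,\mathsf R\, h$ | weak | $g \,\mathsf M\, h$, or $h$ holds forever |

U and W are *partners*, as are M and R. We write $\mathsf F\psi$ for $\mathrm{tt}\,\mathsf U\,\psi$ and $\mathsf G\psi$ for $\psi\,\mathsf W\,\mathrm{ff}$. By $\neg\psi$ we mean the negation normal form of the negation. Its syntax tree has the same shape as that of $\psi$, with U and R exchanged and with W and M exchanged.

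The *length* of a formula is the number of nodes in its syntax tree. Its *size* is the number of its distinct subformulas. We identify a node with the subformula rooted there. A node is *temporal* if its operator is U, W, M or R.

The classes we need are as follows.

- Σ₁ consists of the formulas without W and R, and Π₁ of those without U and M.
- Σ₂ is the closure of Π₁ under ∧, ∨, X, U and M.
- Π₂ is the closure of Σ₁ under ∧, ∨, X, W and R.
- Δ₂ is the closure of Σ₂ ∪ Π₂ under ∧ and ∨.

Fix an infinite word. We write $\psi\sqsubseteq\psi'$ if $\psi$ implies $\psi'$ at every position. We write $\psi\approx\psi'$ if the two agree at all but finitely many positions. Every operator preserves both relations, since it is monotone and does not look into the past.

A temporal node is *stuck* on the word if $\mathsf{FG}\,h$ and $\mathsf{FG}\,\neg g$ both hold. Negation turns $(h,g)$ into $(\neg g,\neg h)$, so a node of $\psi$ is stuck exactly when the corresponding node of $\neg\psi$ is.

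**Lemma 1.** *Let $v$ be a temporal node.*

1. *If $v$ is not stuck, then replacing its operator by the partner changes its value at no position.*
2. *If $v$ is stuck, then $v\approx\mathrm{ff}$ when $v$ is strong, and $v\approx\mathrm{tt}$ when $v$ is weak.*
3. *If $v$ is not stuck and $\mathsf{FG}\,h$ holds, then $v\approx\mathrm{tt}$.*
4. *If $v$ is not stuck and $\mathsf{FG}\,\neg g$ holds, then $v\approx\mathrm{ff}$.*

**Example 2.** Let
$$\varphi_k=\mathsf{FG}\bigvee_{i\le k}(p_i\wedge \mathsf{GF}a_i).$$
This formula is not syntactically in Δ₂. Its node $\mathsf F a_i$ is stuck exactly when $a_i$ occurs only finitely often. Whether the outer G is stuck depends on which of these $k$ nodes are.

## 3 Normalisation by Enumeration

Normalisation is easy once the stuck nodes are known. We recall why, in a form that we can reuse.

A *flag* is a Boolean variable that has the same value at all positions of a word. A *flag literal* is a flag or its negation. A *template* is a formula that may contain flag literals, and it is *safe* if it contains neither U nor M. A *condition* is a Boolean formula over flag literals.

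Suppose each temporal node $v$ of $\psi$ has a condition $d_v$, intended to say that $v$ is stuck. The safe template $\mathrm{safe}(\psi)$ is built bottom-up. At each strong node $v$, replace the operator by its weak partner and add the conjunct $\neg d_v$. The template $\mathrm{safe}(\neg\psi)$ is built from $\neg\psi$ using the same conditions.

**Lemma 3.** *If each $d_v$ is true exactly when $v$ is stuck, then $\mathrm{safe}(\psi)\sqsubseteq\psi$ and $\mathrm{safe}(\psi)\approx\psi$.*

Next, suppose each weak node $v$ of $\varphi$, with hold argument $h_v$, is given a formula $s_v\in\Pi_1$. The formula $\mathrm{flat}(\varphi)\in\Sigma_2$ is also built bottom-up. At each weak node $v$, replace the operator by its strong partner and add the disjunct $\mathsf G s_v$ to the exit argument.

**Lemma 4.** *If $s_v\sqsubseteq h_v$ for all weak nodes $v$, then $\mathrm{flat}(\varphi)\sqsubseteq\varphi$. If also $s_v\approx h_v$ for all of them, then $\mathrm{flat}(\varphi)$ and $\varphi$ agree at every position.*

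The procedure of Sickert and Esparza has one disjunct for each guess of the long-run behaviour of the temporal subformulas. The disjunct checks the guess and applies transformations of this kind. For $\varphi_k$, the guesses include all $2^k$ sets of indices.

One would prefer to compute the conditions $d_v$ inside the formula. The difficulty is that $\mathrm{safe}(\psi)$ needs the negative conclusion that $v$ is *not* stuck. This is a recurrence statement, and placing it under G restores the nesting we set out to remove. We therefore need another way to obtain negative conclusions.

## 4 A Scalable Normal Form

The following example shows the idea when the negative conclusions do not depend on one another.

**Example 5.** Let $T_j(I)$ be a monotone Boolean formula saying that at least $j$ of the formulas $\mathsf G\neg a_l$, for $l\in I$, hold. Let $K=\{1,\dots,k\}$. Suppose at most $j$ of the propositions $a_l$ die out. If $j$ propositions other than $a_i$ have died out, then $a_i$ must recur. Hence
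$$\varphi_k\;\equiv\;\bigvee_{j=0}^{k}\Big(\mathsf{GF}\,\neg T_{j+1}(K)\;\wedge\;\mathsf{FG}\bigvee_{i\le k}\big(p_i\wedge T_j(K\setminus\{i\})\big)\Big).$$
This is a Δ₂ formula with $k+1$ disjuncts. No recurrence $\mathsf{GF}a_i$ is derived. It is recognised as an absence from the set of propositions that die out.

In general, persistence facts depend on other persistence facts. We organise them into plans.

### 4.1 Plans

A *plan* has a set of flags and a *capacity*. On each word it gives every flag a value, and it has a *score*. Plans are defined inductively.

- The empty plan $\emptyset$ has no flags. Its score and capacity are 0.
- If $P$ and $Q$ have disjoint flags, then $P+Q$ is a plan with the flags of both. Scores add, and so do capacities.
- If $\alpha$ is a safe template over the flags of $P$, then $P\lhd\alpha$ is a plan with one further flag $b$, which is true exactly when $\mathsf{FG}\,\alpha$ holds. Counting $b$ as 0 or 1, its score is $2\,\mathrm{score}(P)+b$. Its capacity is $2\,\mathrm{cap}(P)+1$.

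The set of true flags is the *closure* of the plan on the word. The score is a weighted size of the closure, and it lies between 0 and the capacity.

For $0\le j\le\mathrm{cap}(P)$ we define flag-free Π₁ formulas $A^P(j)$ and $B^P_\ell(j)$, where $\ell$ ranges over the flag literals of $P$. The first certifies that the score is at least $j$. The second stands in for $\ell$ when the score is $j$. For $j>\mathrm{cap}(P)$ we put $A^P(j)=\mathrm{ff}$. For a template $\beta$, we write $\beta\langle P,j\rangle$ for the result of replacing each flag literal $\ell$ by $B^P_\ell(j)$.

For the empty plan, $A^\emptyset(0)=\mathrm{tt}$.

For $R=P+Q$, and $\ell$ a flag literal of $P$, let
$$A^R(j)=\bigvee_{i+i'=j}A^P(i)\wedge A^Q(i'),\qquad B^R_\ell(j)=\bigvee_{i+i'=j}B^P_\ell(i)\wedge A^Q(i'),$$
where $0\le i\le\mathrm{cap}(P)$ and $0\le i'\le \mathrm{cap}(Q)$. The literals of $Q$ are treated symmetrically.

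For $R=P\lhd\alpha$, with new flag $b$, let
$$A^R(2m)=A^P(m),\qquad A^R(2m+1)=A^P(m+1)\vee\big(A^P(m)\wedge\mathsf G\,\alpha\langle P,m\rangle\big).$$
For a literal $\ell$ of $P$, let $B^R_\ell(j)=B^P_\ell(\lfloor j/2\rfloor)$. If $j$ is odd, let $B^R_b(j)=A^R(j)$ and $B^R_{\neg b}(j)=\mathrm{ff}$. If $j$ is even, exchange these two definitions.

**Lemma 6.** *Let $s$ be the score of $P$ on a word.*

- **(A)** *If $s<j$ then $A^P(j)\sqsubseteq\mathrm{ff}$. If $s\ge j$ then $A^P(j)\approx\mathrm{tt}$.*
- **(B)** *For $j\le\mathrm{cap}(P)$: if $s\le j$ then $B^P_\ell(j)\sqsubseteq\ell$, and if $s=j$ then $B^P_\ell(j)\approx\ell$.*

### 4.2 The Plan of a Formula

Each use of $\lhd$ doubles the capacity, so a plan that followed the syntax tree could have exponential capacity. Parts 2–4 of Lemma 1 let us do better. If a node satisfies just one of the two requirements for being stuck, it is already eventually constant. The first such node on a path therefore screens off everything below it.

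We define a plan $P(\varphi)$, together with conditions $d_v$ for the temporal nodes of $\varphi$. The definition is by recursion on the number $t$ of temporal nodes. If $t=0$, the plan is empty.

Otherwise, let $v_1$ be the lowest node whose subtree contains more than $t/2$ temporal nodes. The path $v_1,\dots,v_k$ from it to the root is the *spine*. We use the following notation.

- $\rho_1$ is a child of $v_1$ with the most temporal nodes, and $\rho_i=v_{i-1}$ for $i>1$.
- If $v_i$ has two children, $\sigma_i$ is the one other than $\rho_i$.
- For $c\in\{\mathrm{ff},\mathrm{tt}\}$, $\varphi[c]$ is $\varphi$ with the subtree $v_1$ replaced by $c$.

Each of $\rho_1$, $\sigma_i$, $\varphi[\mathrm{ff}]$ and $\varphi[\mathrm{tt}]$ has at most $t/2$ temporal nodes. We construct their plans and conditions recursively, on disjoint sets of flags. A temporal node off the spine keeps the condition it receives within $\rho_1$ or $\sigma_i$.

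Let $v_i$ be temporal. If $\sigma_i$ is its hold argument, put $\sigma_i^*=\sigma_i$ and $\rho_i^*=\neg\rho_i$. Otherwise put $\sigma_i^*=\neg\sigma_i$ and $\rho_i^*=\rho_i$. Then $v_i$ is stuck exactly when both $\mathsf{FG}\,\sigma_i^*$ and $\mathsf{FG}\,\rho_i^*$ hold. We say that $v_i$ *collapses* if $\mathsf{FG}\,\sigma_i^*$ holds. All disjunctions below range over indices of temporal spine nodes.

**Step 1: find the collapsing nodes.** If $v_i$ is temporal, let $Q_i=P(\sigma_i)\lhd\mathrm{safe}(\sigma_i^*)$ and call its new flag $e_i$. If $v_i$ is ∧ or ∨, let $Q_i=P(\sigma_i)$. If it is X, let $Q_i=\emptyset$. Put
$$\mathit{low}_i=\bigvee_{j<i}e_j,\qquad \mathit{first}_i=e_i\wedge\neg\mathit{low}_i.$$

**Step 2: test the lowest of them.** Let
$$\alpha=\bigvee_i\big(\mathit{first}_i\wedge\mathrm{safe}(\rho_i^*)\big),$$
where $\mathrm{safe}(\rho_i^*)$ is formed with the condition ff at the spine nodes below $v_i$. Define
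$$P(\varphi)=P(\varphi[\mathrm{ff}])+P(\varphi[\mathrm{tt}])+\big((P(\rho_1)+Q_1+\dots+Q_k)\lhd\alpha\big),$$
and call the new flag $b$.

**Step 3: assign conditions on the spine.** With square brackets denoting Boolean constants, let
$$\mathit{val}=\bigvee_i \mathit{first}_i\wedge\big((b\wedge[v_i\text{ is weak}])\vee(\neg b\wedge[\sigma_i\text{ is the hold argument}])\big).$$
For temporal $v_i$, let
$$d_{v_i}=(\mathit{first}_i\wedge b)\vee(\mathit{low}_i\wedge \mathit{val}\wedge d^{\mathrm{tt}}_{v_i})\vee(\mathit{low}_i\wedge\neg \mathit{val}\wedge d^{\mathrm{ff}}_{v_i}).$$
Here $d^c_{v_i}$ is the condition of $v_i$ within $\varphi[c]$. For $i=1$ only the first disjunct is present.

**Lemma 7.** *On every word, with the flag values given by $P(\varphi)$, each $d_v$ is true exactly when $v$ is stuck.*

### 4.3 The Normal Form

Let $P=P(\varphi)$. Let $\mathrm{flat}_j(\varphi)$ be $\mathrm{flat}(\varphi)$ with $s_v=\mathrm{safe}(h_v)\langle P,j\rangle$. The normal form of $\varphi$ is
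$$\mathcal N(\varphi)=\bigvee_{j=0}^{\mathrm{cap}(P)}\Big(\mathsf{GF}\,\neg A^P(j+1)\;\wedge\;\mathrm{flat}_j(\varphi)\Big).$$

It differs from the enumeration of Section 3 in two ways.

- A disjunct fixes one number, rather than a set of subformulas.
- A disjunct makes a single test for failure, namely that the score does not exceed $j$. Every other negative conclusion is obtained from safety formulas.

## 5 Properties of the Normal Form

Throughout this section, $\varphi$ has length $n$ and has $t$ temporal nodes.

### 5.1 Correctness

**Theorem 8.** *$\mathcal N(\varphi)$ belongs to Δ₂ and is equivalent to $\varphi$.*

### 5.2 Succinctness

**Lemma 9.** *The plan $P(\varphi)$ has capacity at most $3t^3$ and has at most $2t^2$ flags. The conditions $d_v$ have length $O(t^2)$, and the templates of the plan have length $O(n^4)$.*

In particular, $\mathcal N(\varphi)$ has at most $3t^3+1$ disjuncts.

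**Theorem 10.** *$\mathcal N(\varphi)$ has size $O(n^8)$. With its subformulas shared, it can be computed in time polynomial in $n$.*

**Theorem 11.** *If the sums in $P(\varphi)$ are suitably bracketed, $\mathcal N(\varphi)$ has length $n^{O(\log n)}$.*

### 5.3 Inputs with Shared Subformulas

The construction relies on the input being a tree. A routine use of the chain argument of Wagner (1979) shows that this is necessary.

**Proposition 12.** *For each $k\ge1$ there is a formula of size $O(k)$ such that every equivalent Δ₂ formula has size at least $2^k-1$.*

## 6 Conclusion and Future Work

We have shown that LTL can be normalised with polynomially many subformulas, and with quasi-polynomial length. The construction fixes the weighted size of a closure of persistence facts, and then recognises recurrence as absence from that closure.

It remains open whether polynomial length is possible without sharing. We have not tried to optimise the exponent in Theorem 10, and the procedure has not been implemented. An extension to past operators would need a further idea, because they do not preserve the relation $\approx$.

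## Appendix A Correctness

**Proof of Lemma 1.** Two partners differ at a position exactly when, from there on, $h$ always holds and $g$ never does. This gives parts 1 and 2.

In part 3, $g$ holds infinitely often and $h$ holds at all late positions. So the strong version, and hence the weak one, holds at all late positions.

In part 4, $h$ fails infinitely often and $g$ fails at all late positions. So both versions fail at all late positions. ∎

**Proof of Lemma 3.** We use induction on $\psi$. All operators preserve $\sqsubseteq$ and $\approx$, so only a strong node $v$ needs attention. If $v$ is not stuck, the added conjunct is true, and Lemma 1(1) allows the change of operator. If $v$ is stuck, then $\mathrm{safe}(v)$ is false everywhere, and $v\approx\mathrm{ff}$ by Lemma 1(2). ∎

**Proof of Lemma 4.** Consider a weak node with arguments $h$ and $g$, and let $s\sqsubseteq h$. Let $u$ be the strong partner with hold argument $h$ and exit argument $g\vee\mathsf Gs$.

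Suppose $u$ holds at a position. If it exits through $g$, the weak node holds there. If it exits through $\mathsf Gs$, then $h$ holds before the exit and forever after it, so again the weak node holds.

Conversely, assume $s\approx h$ and suppose the weak node holds at a position. Either its strong partner holds there, which implies $u$, or $h$ holds forever. In the second case $\mathsf Gs$ holds at some later position, so $u$ holds.

Both claims now follow by induction on $\varphi$. ∎

**Proof of Lemma 6.** We use induction on the plan. Part (A) is immediate for $j$ above the capacity, and both parts are immediate for $\emptyset$.

Let $R=P+Q$, with scores $s=s_P+s_Q$.

- *Part (A).* If $s<j$, every split $j=i+i'$ has $s_P<i$ or $s_Q<i'$. So every disjunct of $A^R(j)$ is false everywhere. If $s\ge j$, some split has $i\le s_P$ and $i'\le s_Q$, and its disjunct holds at all late positions.
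- *Part (B).* Let $\ell$ belong to $P$. Suppose $s\le j$ and that $B^P_\ell(i)\wedge A^Q(i')$ holds at some position. Then $s_Q\ge i'$, so $s_P\le i$, and so $\ell$ is true. If $s=j$ and $\ell$ is true, the disjunct for $(s_P,s_Q)$ holds at all late positions.

Let $R=P\lhd\alpha$, with score $s=2s_P+b$. By the induction hypothesis, $\alpha\langle P,m\rangle\sqsubseteq\alpha$ when $s_P\le m$, and $\alpha\langle P,m\rangle\approx\alpha$ when $s_P=m$.

- *Part (A), $j=2m$.* Here $s\ge j$ exactly when $s_P\ge m$.
- *Part (A), $j=2m+1$.* If $s_P>m$, then $A^P(m+1)\approx\mathrm{tt}$. If $s_P<m$, both disjuncts are false everywhere. If $s_P=m$, the first disjunct is false everywhere and $A^P(m)\approx\mathrm{tt}$. In this case $\mathsf G\,\alpha\langle P,m\rangle$ holds at all late positions if $b$ is true, and nowhere if $b$ is false.
- *Part (B), old literals.* If $s\le j$ then $s_P\le\lfloor j/2\rfloor$, with equality when $s=j$.
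- *Part (B), the new flag.* If $s\le j$ and $A^R(j)$ holds somewhere, then $s=j$, so $b$ is the parity of $j$. If $s=j$, then $A^R(j)\approx\mathrm{tt}$. ∎

**Proof of Lemma 7.** We use induction on $t$. The conditions of the nodes off the spine are correct by the induction hypothesis. By Lemma 3, $\mathrm{safe}(\sigma_i^*)\approx\sigma_i^*$. Hence $e_i$ is true exactly when $v_i$ collapses.

A spine node that does not collapse is not stuck. If no spine node collapses, all the conditions $d_{v_i}$ are false, as required.

Otherwise, let $v_r$ be the lowest collapsing node. Then $\mathit{first}_i$ is true exactly for $i=r$, and $\mathit{low}_i$ is true exactly for $i>r$.

*Nodes below $v_r$.* For $i<r$, the node $v_i$ is not stuck and $d_{v_i}$ is false.

*The node $v_r$.* By the previous case, all the conditions used in $\mathrm{safe}(\rho_r^*)$ are correct. Lemma 3 gives $\alpha\approx\rho_r^*$. So $b$ is true exactly when $\mathsf{FG}\,\rho_r^*$ holds, that is, exactly when $v_r$ is stuck. Since $d_{v_r}$ has the value of $b$, it is correct.

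*Nodes above $v_r$.* Let $c$ be the value of $\mathit{val}$. Then $v_r\approx c$. This follows from Lemma 1(2) if $v_r$ is stuck, and from Lemma 1(3) or 1(4) if it is not.

Write $v_i[c]$ for the subformula of $\varphi[c]$ in the place of $v_i$, so that $v_1[c]=c$. By monotonicity,
$$v_r[\mathrm{ff}]\sqsubseteq v_r\sqsubseteq v_r[\mathrm{tt}].$$
If $c=\mathrm{ff}$, the left inequality gives $v_r[c]\approx\mathrm{ff}$. If $c=\mathrm{tt}$, the right one gives $v_r[c]\approx\mathrm{tt}$. In both cases $v_r[c]\approx v_r$.

Above $v_r$, the formulas $\varphi$ and $\varphi[c]$ have the same operators and the same arguments $\sigma_i$. Hence $v_i[c]\approx v_i$ for all $i\ge r$. Being stuck depends only on the arguments up to $\approx$. So for $i>r$, a temporal node $v_i$ is stuck in $\varphi$ exactly when it is stuck in $\varphi[c]$. By the induction hypothesis this is expressed by $d^c_{v_i}$, which is the condition that $d_{v_i}$ selects. ∎

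**Proof of Theorem 8.** All the formulas $A^P(j)$ and $B^P_\ell(j)$ are in Π₁. Hence $\mathsf{GF}\,\neg A^P(j+1)\in\Pi_2$ and $\mathrm{flat}_j(\varphi)\in\Sigma_2$.

Fix a word, with score $s$. By Lemma 6(A), $\mathsf{GF}\,\neg A^P(j+1)$ holds exactly when $s\le j$. For such $j$, Lemmas 6(B), 7 and 3 give
$$\mathrm{safe}(h_v)\langle P,j\rangle\sqsubseteq\mathrm{safe}(h_v)\sqsubseteq h_v .$$
By Lemma 4, $\mathrm{flat}_j(\varphi)\sqsubseteq\varphi$. So every disjunct of $\mathcal N(\varphi)$ implies $\varphi$.

For $j=s$, the same lemmas also give $\mathrm{safe}(h_v)\langle P,s\rangle\approx h_v$. Then $\mathrm{flat}_s(\varphi)$ agrees with $\varphi$ at every position. So if $\varphi$ holds, the disjunct for $j=s$ holds. ∎

## Appendix B Succinctness

**Proof of Lemma 9.** Let $t\ge1$. Let $x$, $y$ and $z$ be the numbers of temporal nodes in $\rho_1$, $\sigma_1$ and $\varphi[c]$, with $y=0$ if $\sigma_1$ does not exist. Then
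$$0\le y\le x\le t/2,\qquad 0\le z<t/2,\qquad x+y+z\le t .$$
So $(x,y,z)/t$ lies in the polytope whose vertices head the following table. The two convex functions shown take these values there.

| | $(0,0,0)$ | $(\frac12,0,0)$ | $(\frac12,\frac12,0)$ | $(0,0,\frac12)$ | $(\frac14,\frac14,\frac12)$ | $(\frac12,0,\frac12)$ |
|---|---|---|---|---|---|---|
| $2x^3+4y^3+6z^3$ | 0 | 1/4 | 3/4 | 3/4 | 27/32 | 1 |
| $x^2+y^2+3z^2$ | 0 | 1/4 | 1/2 | 3/4 | 7/8 | 1 |

Since $z<t/2$, our point is not the last vertex. Convexity and integrality therefore give
$$2x^3+4y^3+6z^3\le t^3-1,\qquad x^2+y^2+3z^2\le t^2-1 .$$

For $i\ge2$, let $z_i$ count the temporal nodes of $\sigma_i$. Let $\varepsilon_i$ be 1 if $v_i$ is temporal and 0 otherwise. Then $\sum_{i\ge2}(z_i+\varepsilon_i)=z$. By induction, $Q_2,\dots,Q_k$ have total capacity at most $\sum(6z_i^3+\varepsilon_i)\le6z^3$. They have at most $\sum(2z_i^2+\varepsilon_i)\le 2z^2$ flags. Hence
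$$\mathrm{cap}(P(\varphi))\le 6z^3+2\big(3x^3+(6y^3+1)+6z^3\big)+1=3(2x^3+4y^3+6z^3)+3\le3t^3 .$$
The number of flags is at most
$$4z^2+2x^2+(2y^2+1)+2z^2+1=2(x^2+y^2+3z^2)+2\le2t^2 .$$

A condition on the spine contains two conditions from formulas with at most $t/2$ temporal nodes, and $O(t^2)$ further symbols. So all conditions have length $O(t^2)$. Each template $\mathrm{safe}(\psi)$ then has length $O(n^3)$, and $\alpha$ has length $O(n^4)$. ∎

**Proof of Theorem 10.** Remove the empty summands from $P(\varphi)$. Let $S=O(n^3)$ be its capacity, $N=O(n^2)$ its number of flags, and $L=O(n^4)$ a bound on the length of its templates.

Adding two plans of capacities $S_1,S_2\ge1$ creates $O(NS_1S_2)$ new subformulas. The products $S_1S_2$, over all additions in the plan, sum to at most $S^2/2$. This follows by induction from the identity $S_1^2/2+S_2^2/2+S_1S_2=(S_1+S_2)^2/2$, since $\lhd$ only increases the capacity.

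A step $P\lhd\alpha$ creates $O(L)$ new subformulas for each value of $m$. So it creates $O(L)$ times its own capacity. The capacities of all these steps sum to at most $2S$, again by induction, since each step at least doubles the capacity.

The formulas $A$ and $B$ thus have $O(NS^2+SL)=O(n^8)$ distinct subformulas in total. Their negations at most double this number. Each of the $S+1$ formulas $\mathrm{flat}_j(\varphi)$ adds $O(n^4)$ more. The total is $O(n^8)$.

Every recursive call on a formula with a temporal node creates a flag, so there are $O(n^2)$ such calls. All the constructions are explicit and take polynomial time. ∎

**Proof of Theorem 11.** Reordering and rebracketing sums changes neither the flag values nor the score. Remove the empty summands and flatten the nested sums. Then bracket each sum by repeatedly adding the two summands of least capacity, as in Huffman coding.

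Suppose $P$ and $P'$ are added, and their sum is later added to $P''$. Then $P''$ consists of summands that were available when $P$ and $P'$ were chosen. So its capacity is at least that of each of them. Two consecutive additions therefore at least double the capacity.

Each $\lhd$ also at least doubles the capacity, and every nonempty plan has capacity at least 1. A path in the expression for $P(\varphi)$ thus contains $O(\log S)$ uses of $\lhd$. It contains $O(\log S)$ additions as well, because all but at most one addition in each consecutive run can be paired. The expression has depth $O(\log n)$.

Each step multiplies the greatest length of the formulas $A$ and $B$ by $O(S+L)$. Their lengths are therefore $n^{O(\log n)}$. Forming $\mathcal N(\varphi)$ contributes one more polynomial factor. ∎

## Appendix C Inputs with Shared Subformulas

**Proof of Proposition 12.** Read each letter over the propositions $x_1,\dots,x_k$ as a binary number, with $x_1$ most significant. Define
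$$m_1=\mathrm{tt},\qquad\theta_i=\mathsf{GF}(m_i\wedge x_i),\qquad m_{i+1}=m_i\wedge(x_i\leftrightarrow\theta_i).$$
In negation normal form, $\theta_k$ has size $O(k)$. By induction, $\theta_i$ is the $i$-th bit of the largest letter that occurs infinitely often, and $m_i$ says that the current letter agrees with that letter on the first $i-1$ bits. So $\theta_k$ holds exactly when the largest recurring letter is odd.

Suppose $\theta_k$ is equivalent to a Boolean combination of $r$ distinct formulas from Σ₂ ∪ Π₂. Every Π₂ formula is recognised by a deterministic Büchi automaton (Chang et al. 1992; Sickert and Esparza 2020). Take such an automaton for each of the $r$ formulas or for its negation, and form their product.

Let $K_{2^k-1}$ be a reachable bottom strongly connected component of the product. For $i=2^k-2,\dots,0$, let $K_i$ be a bottom component of the graph on $K_{i+1}$ that uses only the letters $0,\dots,i$. For each $i$, choose a word whose run eventually stays in $K_i$, reads only these letters, and takes every such transition of $K_i$ infinitely often. The largest recurring letter of this word is $i$.

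Since $K_0\subseteq K_1\subseteq\cdots$, each of the $r$ automata changes its verdict at most once along this sequence of words. The value of $\theta_k$ changes $2^k-1$ times. Hence $r\ge2^k-1$. ∎
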